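\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\k{\mathsf{k}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\add}{add}

\title[Frobenius resolutions of semigroup rings]{Frobenius Resolutions and Differential Operators of Affine Semigroup Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an affine semigroup ring, not necessarily normal. We prove that $\End_R(R^{1/q})$ has finite global dimension for all large $q$, with a bound independent of $q$. In prime characteristic, the ring of differential operators $D_\k(R)$ therefore has finite global dimension. This removes the normality hypothesis from theorems of Faber, Muller and Smith. For normal $R$ of dimension $d$ we compute the global dimension of $D_\k(R)$ over every field. It is $d$ if $R$ is simplicial. Otherwise it is $d+1$ in prime characteristic, contrary to their expectation, and infinite in characteristic zero. We also show, in every prime characteristic, that Frobenius need not resolve a strongly F-regular ring of finite F-representation type.
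\end{abstract}

\maketitle

\section{Introduction}

A singular commutative ring $R$ has infinite global dimension, but the endomorphism ring of a faithful finitely generated $R$-module may have finite global dimension. Such a ring is called a \textbf{non-commutative resolution} of $R$. In characteristic $p$ there are canonical modules to try, the rings of roots $R^{1/p^e}$, and their endomorphism rings assemble into the ring of differential operators $D_\k(R)$. For a semigroup ring $R=\k[Q]$, the module $R^{1/q}:=\k[q^{-1}Q]$ is available for every $q\geq1$ and every field $\k$.

For a \emph{normal} toric algebra $R$ of dimension $d$, Faber, Muller and Smith proved that $\End_R(R^{1/q})$ has global dimension $d$ for $q\gg0$ \cite[Theorem 6.1, Corollary 6.2]{FMS}. Finiteness is also a theorem of \v{S}penko and Van den Bergh \cite{SVdB}. Both proofs work with Cohen--Macaulay modules of rank one, the conic modules. Without normality, the summands of $R^{1/q}$ can have holes along faces of any dimension. Our main result is that they still give a resolution.

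\begin{thm}\label{A}
Let $R$ be any affine semigroup ring of dimension $d$ over any field $\k$.
\begin{enumerate}
\item There is a constant $c(R)$ such that $\gldim\End_R(R^{1/q})\leq c(R)$ for all sufficiently large integers $q$. If $R$ is normal, this global dimension is $d$.
\item If $\k$ has prime characteristic, then $D_\k(R)$ has finite left and right global dimension.
\end{enumerate}
\end{thm}

Theorem \ref{gldim} determines the global dimension in (1), to within $d$, from finitely many explicit finite posets. No bound depending only on $d$ is possible, even for $d=2$ (Example \ref{unbounded}).

For normal $R$ in prime characteristic, the bound $\gldim D_\k(R)\leq d+1$ was obtained in \cite[Theorem 6.13]{FMS}. The authors expected the true value to be $d$ \cite[Remark 6.14]{FMS}, and asked whether finiteness carries over to characteristic zero. The next theorem settles both points.

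\begin{thm}\label{B}
Let $R$ be a normal affine semigroup ring of dimension $d$ over any field $\k$. The left and right global dimensions of $D_\k(R)$ are both equal to
\[
\begin{cases}
d&\text{if $R$ is simplicial,}\\
d+1&\text{if $R$ is not simplicial and $\operatorname{char}\k>0$,}\\
\infty&\text{if $R$ is not simplicial and $\operatorname{char}\k=0$.}
\end{cases}
\]
\end{thm}

By \cite[\S7]{FMS}, the value $d$ thus occurs exactly when the resolution $\End_R(R^{1/q})$ is crepant.

Finally, \cite[\S1.2]{FMS} proposes extending the toric theorem to all strongly F-regular rings of finite F-representation type. This cannot be done.

\begin{thm}\label{C}
Let $\k$ be algebraically closed of characteristic $p$, and let $m\geq4$ be prime to $p$. The ring
\[
R=\k[[u,v,x,y,z]]/(uv-z^p-x^m-y^m)
\]
is strongly F-regular and has finite F-representation type, but $\End_R(R^{1/p^e})$ has infinite global dimension for every $e$.
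\end{thm}

We leave two questions about non-normal semigroup rings open.
\begin{itemize}
\item Is the lower bound in Theorem \ref{gldim} always the exact value?
\item When does $D_\k(R)$ have finite global dimension in characteristic zero?
\end{itemize}

\subsection{The proof: a finite poset on each cell}

Conic modules are indexed by the chambers of a periodic hyperplane arrangement \cite{BG,Bruns}. For a non-normal ring, further summands of $R^{1/q}$ appear along the walls. We therefore attach to each cell $\tau$ a finite poset $\Pi_\tau$ of summands. The main step is the Segment Lemma (Lemma \ref{segment}), which interpolates any inclusion between two summands along a line segment. It shows that induction from $\Pi_\tau$ is exact, and that certain unions of cells are star-shaped. As a result, every $\End_R(R^{1/q})$-module has a resolution of length $d$ by modules induced from finite posets, and these have finite projective dimension.

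\subsection{Relation with earlier work}

The use of Frobenius to produce non-commutative resolutions goes back to Toda and Yasuda \cite{TY,Yasuda}; see \cite{RSV} for Grassmannians. The theorem of \cite{FMS} was extended to semiprojective toric varieties in \cite{Cox}, and incomplete sums of conic modules are treated in \cite{Malter}. These toric results all concern normal varieties. Our complex is modelled on the cellular complexes of \cite{FMS} and on the resolution of the diagonal by Hanlon, Hicks and Lazarev \cite{HHL}.

Shibuta proved that affine semigroup rings have finite F-representation type \cite{Shibuta}. Recording the holes of a semigroup face by face, as $\Pi_\tau$ does, is close in spirit to Saito's classification of hypergeometric systems \cite{Saito}.

In characteristic zero, Musson and Van den Bergh gave a general criterion for finite global dimension of rings of twisted toric differential operators \cite[Theorem 9.1.1]{MVdB}. The characteristic zero part of Theorem \ref{B} should be regarded as an explicit instance of their theory, for which we give a short separate proof. Theorem \ref{C} uses a decomposition of Frobenius pushforwards due to Alhazmy and Katzman \cite{AK}.

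\subsection{Outline of the paper}

Section \ref{S2} fixes notation. Section \ref{S3} introduces the posets $\Pi_\tau$ and proves the Segment Lemma. Section \ref{S4} constructs the complexes, and Section \ref{S5} deduces Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Sections \ref{S6} and \ref{S7}.

\section{Semigroup Algebras}\label{S2}

Let $M$ be a lattice of rank $d$, and let $Q\subseteq M$ be a finitely generated submonoid which generates $M$ as a group. For $E\subseteq M$ write $\k[E]=\Span\{x^m\mid m\in E\}$, and put $R=\k[Q]$. The cone spanned by $Q$ in $M_\RR=M\otimes\RR$ is
\[
C=\{\xi\in M_\RR\mid n_i(\xi)\geq0\text{ for }i=1,\dots,t\},
\]
where the $n_i\colon M\to\ZZ$ are the primitive linear forms defining its facets. We do not assume that $C$ is pointed. The ring $R$ is normal when $Q=C\cap M$. A normal $R$ is \textbf{simplicial} when the $n_i$ are linearly independent. For each $i$ fix $f_i\in M$ with $n_i(f_i)=0$ and $n_j(f_i)>0$ for $j\neq i$.

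Sorting monomials by their class modulo $M$ gives
\begin{equation}\label{decomp}
R^{1/q}\cong\bigoplus_{v}\k[E_v],\qquad E_v:=\{m\in M\mid v+qm\in Q\},
\end{equation}
where $v$ runs over representatives of $M/qM$. If $E,E'\subseteq M$ are nonempty and stable under adding $Q$, then inverting all monomials shows that
\begin{equation}\label{hom}
\Hom_R(\k[E],\k[E'])=\Span\{x^m\mid E+m\subseteq E'\}.
\end{equation}

\begin{lemma}\label{G}
There are an integer $\ell\geq1$ and a finite set $G\subseteq Q$, meeting every coset of $\ell M$, with the following property. An element $a\in M$ lies in $Q$ if and only if some $g\in G$ satisfies $a\equiv g\pmod{\ell M}$ and $n_i(a)\geq n_i(g)$ for all $i$.
\end{lemma}

\begin{proof}
The monoid $C\cap M$ is finitely generated and each of its elements has a positive multiple in $Q$. So $\ell(C\cap M)\subseteq Q$ for some $\ell$. Since $\ell Q\subseteq\ell(C\cap M)$, the ring $R$ is finite over $\k[\ell(C\cap M)]$. Hence $Q=G+\ell(C\cap M)$ for a finite set $G$, which is the stated property. The image of $Q$ in the finite group $M/\ell M$ is a generating submonoid, so it is the whole group.
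\end{proof}

We fix $\ell$ and $G$ from now on.

\section{Generalized Conic Modules and the Cell Decomposition}\label{S3}

For $\eta\in M_\RR$, let $Q_\eta$ be the set of $a\in M$ for which there is a $g\in G$ with $a\equiv g\pmod{\ell M}$ such that, for each $i$,
\[
n_i(\eta)>0,\qquad\text{or}\qquad n_i(\eta)=0\text{ and }n_i(a)\geq n_i(g).
\]
For $\eta\in C$ this is the localization of $Q$ along the smallest face containing $\eta$. That is, if $f$ is a lattice point in the relative interior of that face, then $a\in Q_\eta$ if and only if $a+N\ell f\in Q$ for $N\gg0$. Three properties follow at once from the definition.
\begin{enumerate}
\item[(Q1)] $Q_\eta=\emptyset$ if $\eta\notin C$, and $Q_\eta=M$ if $\eta$ is in the interior of $C$.
\item[(Q2)] If $\sgn n_i(\eta)\leq\sgn n_i(\eta')$ for all $i$, then $Q_\eta\subseteq Q_{\eta'}$.
\item[(Q3)] If $f\in C\cap M$, then $Q_\eta+\ell f\subseteq Q_\eta$. Equality holds if $n_i(f)=0$ whenever $n_i(\eta)=0$.
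\end{enumerate}

\begin{defn}
Fix $q\geq1$. For $\xi\in M_\RR$ and $v\in M$, put
\[
E(\xi,v):=\{m\in M\mid v+qm\in Q_{\xi+m}\}.
\]
We call $\k[E(\xi,v)]$ a \textbf{generalized conic module}.
\end{defn}

If no $n_i(\xi)$ is an integer, then $E(\xi,v)=M\cap(C-\xi)$, which defines an ordinary conic module. In general $v$ decides which lattice points on the boundary of $C-\xi$ are kept.

\subsection{The poset of a cell}

Enlarge $\{n_1,\dots,n_t\}$, if necessary, to a finite set of integral linear forms spanning the dual of $M_\RR$. The hyperplanes on which one of these forms takes an integer value cut $M_\RR$ into relatively open rational polytopes, the \textbf{cells}. They form a locally finite CW complex, and $M$ permutes them freely with finitely many orbits.

The set $E(\xi,v)$ depends on $\xi$ only through the cell $\tau$ containing it. Define
\[
\Pi_\tau:=\{E(\xi,v)\mid v\in M\}\quad(\xi\in\tau),\qquad \Pi:=\bigcup_\tau\Pi_\tau.
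\]
These are collections of subsets of $M$, ordered by inclusion. Since $E(\xi+m,v+qm)=E(\xi,v)-m$, the members of $\Pi_{\tau+m}$ are the translates by $-m$ of the members of $\Pi_\tau$.

\begin{ex}
Let $R=\k[x^2,xy,y]$, let $q$ be odd, and let $\tau$ be the edge containing $(\frac12,0)$. Each member of $\Pi_\tau$ consists of the points of $\mathbb N^2$ above the horizontal axis, together with none, the even ones, the odd ones, or all of the points of $\mathbb N^2$ on that axis. Only the first and last are conic.
\end{ex}

\begin{lemma}\label{cells}
\begin{enumerate}
\item $|\Pi_\tau|\leq\ell^d(|G|+1)^t$ for every cell $\tau$.
\item If $\sigma$ is a face of $\tau$, then $\Pi_\tau\subseteq\Pi_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n_i(\xi+m)=0$, then $n_i(v+qm)=n_i(v-q\xi)$. So for fixed $\xi$ and $q$, the set $E(\xi,v)$ is determined by the \emph{type} of $a=v-q\xi$. By this we mean the class of $a$ modulo $\ell M$, together with the list of inequalities $n_i(a)\geq n_i(g)$ that hold. Counting types gives (1).

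For (2), take rational points $\xi\in\sigma$ and $\eta\in\tau$. Given $v$, put $v'=v+N(\eta-\xi)$, where $N\gg0$ and $N(\eta-\xi)\in\ell M$. We compare the conditions defining $E(\xi,v')$ and $E(\eta,v)$, one index $i$ at a time. If $n_i(\xi+m)\neq0$, then $n_i(\eta+m)$ has the same sign. If $n_i(\xi+m)=0$, then $n_i(\eta+m)=n_i(\eta-\xi)$ and
\[
n_i(v'+qm)=n_i(v-q\xi)+Nn_i(\eta-\xi).
\]
The right side does not involve $m$. For large $N$ it is at least $n_i(g)$ exactly when either $n_i(\eta+m)>0$, or $n_i(\eta+m)=0$ and $n_i(v+qm)\geq n_i(g)$. Hence $E(\eta,v)=E(\xi,v')$.
\end{proof}

\subsection{Frobenius summands}

\begin{prop}\label{summands}
For all sufficiently large $q$, we have $\Pi=\{E_v\mid v\in M\}$.
\end{prop}

\begin{proof}
Choose $b\geq0$ with $b\geq n_i(g)$ for all $i$ and $g$. For $\delta>0$, let $U(\xi,\delta)$ be the set of $\eta$ with the following property: whenever $j\in\ZZ$ and $n_i(\xi)+j\neq0$, the number $n_i(\eta)+j$ has the same sign and has absolute value greater than $\delta$. This set is open, and contains $\xi$ when $\delta$ is small. By Lemma \ref{G},
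\begin{equation}\label{near}
v/q\in U(\xi,\delta)\ \text{ and }\ q\delta\geq b\quad\Longrightarrow\quad E_v=E(\xi,v).
\end{equation}
As $M_\RR/M$ is compact, there is one $\delta$ for which the sets $U(\xi,\delta)$ cover $M_\RR$. Thus every $E_v$ lies in $\Pi$ once $q\geq b/\delta$.

Both collections are stable under translation. For the converse it therefore suffices to treat one rational point $\xi$ in each of finitely many cells. The lattice $M+\ZZ\xi$ has finitely many types. Choose a representative of each, independently of $q$. Given $v$, let $a'$ represent the type of $v-q\xi$, and put $v'=q\xi+a'$. Then $v'\in v+\ell M$ and $E(\xi,v)=E(\xi,v')$. Since $v'/q=\xi+a'/q$ with $a'$ in a fixed finite set, \eqref{near} gives $E(\xi,v')=E_{v'}$ for all large $q$, uniformly in $v$.
\end{proof}

\subsection{The Segment Lemma}

\begin{lemma}[The Segment Lemma]\label{segment}
Suppose that $E(\eta,v)\subseteq E(\xi,w)$, and let $\zeta=(1-s)\eta+s\xi$ with $0<s<1$. Then
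\[
E(\eta,v)\subseteq E(\zeta,v)\subseteq E(\xi,w).
\]
\end{lemma}

\begin{proof}
If $m\in E(\eta,v)$, then $\eta+m$ and $\xi+m$ both lie in $C$ by (Q1). So $\sgn n_i(\eta+m)\leq\sgn n_i(\zeta+m)$ for all $i$, and (Q2) gives $m\in E(\zeta,v)$.

Now let $m\in E(\zeta,v)$, so that $\zeta+m\in C$. We first check that $\xi+m\in C$. If $n_i(\xi+m)<0$, then $n_i(\eta+m)>0$. By (Q1), for $N\gg0$ the point $m+Nf_i$ would then lie in $E(\eta,v)$ but not in $E(\xi,w)$, a contradiction.

We may therefore choose $f\in C\cap M$ with $\sgn n_i(f)=\sgn n_i(\xi+m)$ for all $i$. Put $m'=m+N\ell f$ with $N\gg0$. If $n_i(f)>0$, then $n_i(\eta+m')>0$. If $n_i(f)=0$, then $n_i(\eta+m')=n_i(\zeta+m)/(1-s)$. By (Q3) and (Q2),
\[
v+qm'\in Q_{\zeta+m}\subseteq Q_{\eta+m'}.
\]
Thus $m'\in E(\eta,v)\subseteq E(\xi,w)$, which says that $w+qm'\in Q_{\xi+m'}=Q_{\xi+m}$. The equality case of (Q3) now gives $w+qm\in Q_{\xi+m}$, that is, $m\in E(\xi,w)$.
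\end{proof}

\begin{coro}\label{star}
Let $E\in\Pi$.
\begin{enumerate}
\item If some member of $\Pi_\tau$ contains $E$, then there is a smallest such member. We denote it by $E^\tau$.
\item Let $E'\in\Pi$ contain $E$. The cells $\tau$ for which $E^\tau$ exists and is contained in $E'$ form a contractible subcomplex $Z(E,E')$ of $M_\RR$.
\end{enumerate}
\end{coro}

\begin{proof}
Write $E=E(\eta,v)$, and let $\xi\in\tau$. For $s$ close to $1$, the point $\zeta=(1-s)\eta+s\xi$ lies in a cell having $\tau$ as a face. So $E(\zeta,v)\in\Pi_\tau$ by Lemma \ref{cells}. By the Segment Lemma, this set lies between $E$ and any member of $\Pi_\tau$ containing $E$. This proves (1).

The set $Z(E,E')$ contains $\eta$, and is a subcomplex by Lemma \ref{cells}. By the Segment Lemma it is star-shaped about $\eta$.
\end{proof}

\section{Chain Complexes of Modules}\label{S4}

Assume that $q$ is large enough for Proposition \ref{summands}. Let $\mathcal A$ be the $\k$-linear category with object set $\Pi$ and morphisms \eqref{hom}. An \textbf{$\mathcal A$-module} is a contravariant $\k$-linear functor from $\mathcal A$ to vector spaces. By \eqref{decomp}, the category of $\mathcal A$-modules is equivalent to that of all right $\End_R(R^{1/q})$-modules. The modules $P_E=\Hom_R(-,\k[E])$ are projective generators.

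Likewise, a \textbf{$\Pi_\tau$-module} is a contravariant functor from the poset $\Pi_\tau$ to vector spaces. We write $\gldim\Pi_\tau$ for the global dimension of its incidence algebra over $\k$. In the sums below, a term is omitted if it involves an undefined $E^\tau$.

\subsection{The complex of a module}

For a $\Pi_\tau$-module $Y$, define an $\mathcal A$-module $I_\tau Y$ by
\[
(I_\tau Y)(E)=\bigoplus_{m\in M}Y\big((E+m)^\tau\big).
\]
A morphism $x^a\colon E_1\to E_2$ acts through the inclusions $(E_1+a+m)^\tau\subseteq(E_2+m)^\tau$. The functor $I_\tau$ is exact and preserves direct sums. For $E'\in\Pi_\tau$, the conditions $(E+m)^\tau\subseteq E'$ and $E+m\subseteq E'$ are equivalent. So $I_\tau$ sends the projective represented by $E'$ to $P_{E'}$, and
\begin{equation}\label{induced}
\pdim I_\tau Y\leq\gldim\Pi_\tau.
\end{equation}

Orient the cells $M$-invariantly, with all vertices positive. For an $\mathcal A$-module $X$, put
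\[
K_j(X)(E):=\bigoplus_{\dim\tau=j}X(E^\tau),
\]
where the sum is over all $j$-dimensional cells of $M_\RR$. Note that $E^{\tau+a}+a=(E+a)^\tau$. Hence a morphism $x^a\colon E_1\to E_2$ gives morphisms $x^a\colon E_1^{\tau+a}\to E_2^\tau$, and these make $K_j(X)$ an $\mathcal A$-module. Grouping the cells into orbits and using the isomorphisms $x^m\colon E^{\tau+m}\to(E+m)^\tau$, we find
\begin{equation}\label{terms}
K_j(X)\cong\bigoplus_{\tau}I_\tau(X|_{\Pi_\tau}),
\end{equation}
where now $\tau$ runs over representatives of the orbits of $j$-cells.

If $\sigma$ is a facet of $\tau$ and $E^\tau$ exists, then $E^\sigma$ exists and $E\subseteq E^\sigma\subseteq E^\tau$. Multiply the resulting maps $X(E^\tau)\to X(E^\sigma)$ by the incidence numbers of the cells. Together with the maps $X(E^\sigma)\to X(E)$ for vertices $\sigma$, they give a sequence of $\mathcal A$-modules
\begin{equation}\label{K}
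0\longrightarrow K_d(X)\longrightarrow\cdots\longrightarrow K_0(X)\longrightarrow X\longrightarrow0.
\end{equation}
It is a complex because the augmented cellular boundary map has square zero.

\subsection{Acyclicity}

\begin{lemma}\label{acyclic}
The complex \eqref{K} is exact for every $\mathcal A$-module $X$.
\end{lemma}

\begin{proof}
First let $X=P_{E'}$, and evaluate at $E$. The space $X(E^\tau)$ has as basis the monomials $x^m$ with $E^\tau\subseteq E'-m$, and the differentials preserve $m$. The part of degree $m$ is zero unless $E\subseteq E'-m$. In that case it is the augmented cellular chain complex of $Z(E,E'-m)$, which is exact by Corollary \ref{star}.

In general, choose an exact sequence $0\to X'\to P\to X\to0$ with $P$ a direct sum of modules $P_{E'}$. The functors $K_j$ are exact and preserve direct sums. So the homology $H_j(X)$ of \eqref{K}, with $X$ placed in degree $-1$, satisfies $H_j(X)\cong H_{j-1}(X')$. Since $H_{-2}$ vanishes on all modules, induction on $j$ finishes the proof.
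\end{proof}

\section{Global Dimension of Endomorphism Algebras}\label{S5}

\begin{thm}\label{gldim}
For every affine semigroup ring $R$ and all sufficiently large $q$,
\[
\max_\tau\,\gldim\Pi_\tau\ \leq\ \gldim\End_R(R^{1/q})\ \leq\ \max_\tau\,(\dim\tau+\gldim\Pi_\tau).
\]
In particular, $\gldim\End_R(R^{1/q})<d+\ell^d(|G|+1)^t$.
\end{thm}

\begin{proof}
The algebras involved are Noetherian, so their left and right global dimensions agree. The upper bound follows from Lemma \ref{acyclic}, \eqref{terms} and \eqref{induced}. The global dimension of a finite poset is at most the length of its longest chain, so Lemma \ref{cells} gives the last statement.

For the lower bound we use covariant functors. The restriction of $\Hom_R(\k[E],-)$ to $\Pi_\tau$ is the direct sum of the functors represented by the sets $(E+m)^\tau$. Thus restriction from $\mathcal A$ to $\Pi_\tau$ preserves projectives, and it is exact. Every covariant functor $Y$ on $\Pi_\tau$ is a direct summand of a restriction, since it is the part of $M$-degree zero in the restriction of $\mathcal A\otimes_{\Pi_\tau}Y$. Hence $\pdim Y\leq\gldim\End_R(R^{1/q})$.
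\end{proof}

For normal rings the posets are classical. A \textbf{region} of a central real hyperplane arrangement is a component of its complement. Given defining linear forms which are all positive on some region, we label each region by the set of forms positive on it, and order the regions by inclusion of labels. Edelman and Walker \cite{EW} proved that, for an arrangement of rank $r$, each open interval in this poset is contractible or homotopy equivalent to a sphere of dimension at most $r-2$. For any finite poset, $\Ext^j$ between the simple modules at the ends of an interval is the reduced cohomology $\widetilde H^{j-2}$ of the open interval \cite{Cibils}. So the poset of regions has global dimension at most $r$.

\begin{proof}[Proof of Theorem \ref{A}]
Theorem \ref{gldim} gives the constant $c(R)$. Suppose that $R$ is normal, and take $\ell=1$ and $G=\{0\}$. Let $\xi\in\tau$, and let $J=\{i\mid n_i(\xi)\in\ZZ\}$. The forms $n_i$ with $i\in J$ are constant on $\tau$, so they have rank at most $d-\dim\tau$. We have $E(\xi,v)=\{m\mid n_i(m)\geq c_i\text{ for all }i\}$, where
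\[
c_i=\begin{cases}
1-n_i(\xi)&\text{if $i\in J$ and $n_i(v-q\xi)<0$,}\\
\lceil-n_i(\xi)\rceil&\text{otherwise.}
\end{cases}
\]
Each bound $c_i$ is attained, as one sees by adding multiples of $f_i$. Hence $\Pi_\tau$ is the poset of the sets $\{i\in J\mid n_i(a)\geq0\}$ for $a\in M-q\xi$.

These sets are exactly the labels of the regions of the arrangement $\{n_i=0\}_{i\in J}$. Indeed, we can perturb $a$ by a small interior vector of $C$, and conversely every region meets $M-q\xi$. Therefore $\gldim\Pi_\tau\leq d-\dim\tau$, and $\gldim\End_R(R^{1/q})\leq d$. Equality holds because inverting the monomials produces a matrix ring over $\k[M]$. This proves (1).

In characteristic $p$, the ordinary and Frobenius powers of the diagonal ideal of $R\otimes_\k R$ are cofinal. This gives the standard description (compare \cite{Yek})
\[
D_\k(R)=\bigcup_e\End_{\k[p^eQ]}(R),\qquad \End_{\k[p^eQ]}(R)\cong\End_R(R^{1/p^e}).
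\]
By Ber\v{s}te\u{\i}n's theorem \cite{Ber}, a countable direct limit of rings of left (or right) global dimension at most $c$ has left (or right) global dimension at most $c+1$. This proves (2), with the bound $d+1$ when $R$ is normal.
\end{proof}

\begin{ex}\label{unbounded}
Fix $r\geq1$ and put $h=2^r$. Define subsets $X_j\subseteq\ZZ/r$ as follows. Let $X_0=\{0\}$, let $X_j=\emptyset$ for $j<0$ and for $0<j<h$, let $X_h,\dots,X_{2h-1}$ list all the subsets, and let $X_j=\ZZ/r$ for $j\geq2h$. Then
\[
Q=\{(a,j)\in\mathbb N^2\mid a\bmod r\in X_j\}
\]
is a submonoid generating $\ZZ^2$. It is finitely generated because it contains $(r,0)$ and $(0,2h)$. For $\xi=(\frac12,0)$,
\[
E(\xi,v)=\{m\in\mathbb N^2\mid m_2>0\ \text{ or }\ v_1+qm_1\bmod r\in X_{v_2}\}.
\]
If $q$ is prime to $r$, these sets form a Boolean lattice of rank $r$, which has global dimension $r$. So for this two-dimensional ring, $\gldim\End_R(R^{1/q})\geq r$ for all large $q$ prime to $r$.
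\end{ex}

\section{Global Dimension of Differential Operators}\label{S6}

In this section $R$ is normal. We prove Theorem \ref{B} in three parts, as Propositions \ref{simp}, \ref{charp} and \ref{char0}.

We first recall the description of $D_\k(R)$; see \cite{Musson} for characteristic zero. In characteristic zero, let $V=M\otimes\k$ and let $B$ be the ring of polynomial functions on $V$. In characteristic $p$, let $V=M\otimes\ZZ_p$, where $\ZZ_p$ denotes the $p$-adic integers, and let $B$ be the ring of locally constant functions $V\to\k$. In both cases $B$ acts on $\k[M]$ by $f\cdot x^a=f(a)x^a$, and $D_\k(\k[M])=\bigoplus_mx^mB$. The ring $D_\k(R)$ consists of those operators which preserve $R$.

To treat both sides at once, for $c\in\{0,1\}$ let
\[
W^c=\Span\{x^a\mid n_i(a)\geq c\text{ for all }i\}.
\]
Thus $W^0=R$, and $W^1$ is the canonical module. The ring of operators preserving $W^c$ is
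\begin{equation}\label{D}
D^c=\bigoplus_{m\in M}x^mI(Z^c_m),
\end{equation}
where $I$ denotes the vanishing ideal in $B$ and
\[
Z^c_m=\bigcup_i\{a\in V\mid n_i(a)\in\ZZ,\ n_i(a)\geq c>n_i(a+m)\}.
\]
Indeed, $Z^c_m$ is a finite union of affine hyperplanes. Adding multiples of $f_i$ shows that it is the Zariski, respectively $p$-adic, closure of $\{a\in M\mid x^a\in W^c,\ x^{a+m}\notin W^c\}$.

Consider the anti-automorphism of $D_\k(\k[M])$ which fixes each $x^m$ and sends $f(a)$ to $f(-a)$. It sends $x^mf(a)$ to $x^mf(-a-m)$, and $a\mapsto-a-m$ exchanges $Z_m^0$ and $Z_m^1$. Hence $D^1$ is isomorphic to the opposite ring of $D^0=D_\k(R)$.

Let $D_s$ be the ring of differential operators on $\k[x_1^{\pm1},\dots,x_s^{\pm1}]$. It is free on both sides over this Laurent ring. So the module $\delta=D_s/\sum_jD_s(x_j-1)$ has a finite free Koszul resolution, and
\begin{equation}\label{delta}
\Ext^j_{D_s}(\delta,D_s)\neq0\quad\text{if and only if}\quad j=s.
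\end{equation}
The same holds for right modules. Since $D_d$ is an Ore localization of $D_\k(R)$, both global dimensions of $D_\k(R)$ are at least $d$.

\subsection{Simplicial toric algebras}

\begin{prop}\label{simp}
If $R$ is simplicial, then $D_\k(R)$ has left and right global dimension $d$.
\end{prop}

\begin{proof}
Extend $n_1,\dots,n_t$ to $d$ linearly independent integral forms, and let $M'\supseteq M$ be the lattice on which all of them take integer values. Then $S=\k[C\cap M']$ is a polynomial ring with some variables inverted. The ring $D'=D_\k(S)$ has global dimension at most $d$, by \cite{Roos,Chase} in characteristic zero and \cite{Smith} in characteristic $p$. (The bound descends from the algebraic closure $\bar\k$, since every $D'$-module $X$ is a summand of $X\otimes_\k\bar\k$.) Write $V'$, $B'$ and $Z'_m$ for the objects in \eqref{D} attached to $S$ and $c=0$.

Grade $D'$ by the finite group $M'/M$. We claim that $1\in D'_{-\gamma}D'_\gamma$ for each class $\gamma$. The products
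\[
(x^{-m}g)(x^mf)=g(\,\cdot+m)f,\qquad m\in\gamma,\quad f\in I(Z'_m),\quad g\in I(Z'_{-m}),
\]
span an ideal of $B'$. Let $a$ be a point of $V'$, taken over $\bar\k$ in characteristic zero. As the $n_i$ are independent, we can choose $m\in\gamma$ with $n_i(m)\geq0$ when $n_i(a)\in\ZZ_{\geq0}$, and $n_i(m)\leq0$ otherwise. Then $a\notin Z'_m$ and $a+m\notin Z'_{-m}$. So the ideal has no common zero. By the Nullstellensatz, or by compactness of $V'$, it contains $1$.

Thus $D'$ is strongly graded, and $D'_0$-modules are equivalent to graded $D'$-modules \cite{Dade}. Graded and ungraded projective dimensions agree, so $\gldim D'_0\leq d$ on both sides. In characteristic zero $V=V'$, and $D'_0=D_\k(R)$ by \eqref{D}. In characteristic $p$, the subgroup $V\subseteq V'$ is open, closed and stable under $M$. Its indicator function is a central idempotent of $D'_0$, and by \eqref{D} the corresponding direct factor is $D_\k(R)$.
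\end{proof}

\subsection{The non-simplicial case in prime characteristic}

\begin{prop}\label{charp}
If $R$ is not simplicial and $\operatorname{char}\k=p>0$, then $D_\k(R)$ has left and right global dimension $d+1$.
\end{prop}

Fix $c\in\{0,1\}$, and write $D=D^c$ and $W=W^c$. For $a\in M$ and $j\geq0$, let $\varepsilon_{a,j}\in B$ be the indicator function of $(a+p^jV)\smallsetminus(a+p^{j+1}V)$.

\begin{lemma}\label{cyclic}
The submodule $Dx^a\subseteq\k[M]$ is spanned by those $x^b$ such that $n_i(b)\geq c$ whenever $n_i(a)\geq c$. It has the projective resolution
\[
0\longrightarrow\bigoplus_{j\geq0}D\varepsilon_{a,j}\longrightarrow D\longrightarrow Dx^a\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Some function in $I(Z^c_m)$ is nonzero at $a$ exactly when $a\notin Z^c_m$. This gives the first statement. An operator $\sum x^mf_m$ kills $x^a$ exactly when every $f_m$ vanishes at $a$. A locally constant function $f$ vanishes at $a$ exactly when $f=\sum_{j\leq N}f\varepsilon_{a,j}$ for some $N$. Since the $\varepsilon_{a,j}$ are orthogonal idempotents, the second statement follows.
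\end{proof}

\begin{proof}[Proof of Proposition \ref{charp}]
The upper bound was shown in the proof of Theorem \ref{A}. It remains to find left $D$-modules with nonzero $\Ext^{d+1}$. Assume first that $C$ is pointed, and let $\mathfrak m$ be the graded maximal ideal of $R$.

\smallskip\noindent\emph{Step 1: reduction to $\Ext^1$.}
For a face $F$ of $C$, let $W_F$ be obtained from $W$ by inverting the monomials in $F$. The module $W$ is maximal Cohen--Macaulay \cite[Theorem 6.3.5]{BH}. So the complex of these localizations, which computes local cohomology \cite[Theorem 6.2.5]{BH}, gives an exact sequence
\begin{equation}\label{Ishida}
0\to W\to\bigoplus_{\dim F=1}W_F\to\cdots\to\bigoplus_{\dim F=d}W_F\to H^d_{\mathfrak m}(W)\to0.
\end{equation}
The maps between the localizations are signed inclusions.

Fix $a$ with $x^a\in W$. For each $F$ choose a lattice point $m_F$ in its relative interior such that
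\begin{equation}\label{mF}
n_i(a-m_F)<c\quad\text{whenever $n_i$ does not vanish on $F$.}
\end{equation}
By Lemma \ref{cyclic}, $W=Dx^a$ and $W_F=Dx^{a-m_F}$. So \eqref{Ishida} is a sequence of $D$-modules, and each $W_F$ has projective dimension at most one. Dimension shifting gives, for every $D$-module $Y$,
\begin{equation}\label{coker}
\Ext^{d+1}_D(H^d_{\mathfrak m}(W),Y)\cong\operatorname{coker}\Big(\bigoplus_\rho\Ext^1_D(W_\rho,Y)\to\Ext^1_D(W,Y)\Big),
\end{equation}
where $\rho$ runs over the extremal rays of $C$.

Again by Lemma \ref{cyclic},
\[
\Ext^1_D(W,Y)=\Big(\prod_{j\geq0}\varepsilon_{a,j}Y\Big)\Big/\{(\varepsilon_{a,j}y)_j\mid y\in Y\}.
\]
The inclusion $W\subseteq W_\rho$ lifts to right multiplication by $x^{m_\rho}$ on $D$, and $\varepsilon_{a,j}x^{m_\rho}=x^{m_\rho}\varepsilon_{a-m_\rho,j}$. Hence every class coming from $\Ext_D^1(W_\rho,Y)$ is represented by a sequence with all terms in $x^{m_\rho}Y$.

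\smallskip\noindent\emph{Step 2: an interior wall.}
Triangulate the dual cone of $C$ without adding rays. It is not simplicial, so two maximal cones of the triangulation share a wall. This wall meets the interior of the dual cone and is spanned by $d-1$ of the forms, say those $n_i$ with $i\in J$. Consequently:
\begin{enumerate}
\item[(i)] for each extremal ray $\rho$ of $C$, some $n_i$ with $i\in J$ does not vanish on $\rho$;
\item[(ii)] there is a primitive $u\in M$ with $n_i(u)=0$ for all $i\in J$.
\end{enumerate}

\smallskip\noindent\emph{Step 3: a nonzero class.}
The space $U=\Span\{x^b\mid n_i(b)\geq c\text{ for }i\in J\}$ is a $D$-submodule of $\k[M]$, by Lemma \ref{cyclic}. Let $Y=\bigoplus_{j\geq0}U$, and let $y_j$ be the monomial $x^{a+p^ju}$ in the $j$-th summand. By (ii) this monomial does lie in $U$, and $\varepsilon_{a,j}y_j=y_j$.

Suppose that the class of $(y_j)_j$ vanishes in \eqref{coker}. Then there is a $y\in Y$ with $y_j-\varepsilon_{a,j}y\in\sum_\rho x^{m_\rho}Y$ for all $j$. For large $j$, the $j$-th component of $y$ is zero, so $x^{a+p^ju}\in\sum_\rho x^{m_\rho}U$. These spaces are spanned by monomials, so $x^{a+p^ju-m_\rho}\in U$ for some $\rho$. By (ii) this means $n_i(a-m_\rho)\geq c$ for all $i\in J$, contradicting (i) and \eqref{mF}. Therefore $\Ext^{d+1}_D(H^d_{\mathfrak m}(W),Y)\neq0$.

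\smallskip
If $C$ is not pointed, write $R=\bar R\otimes_\k\k[\ZZ^s]$ with $\bar R$ pointed and not simplicial. By \eqref{D}, $D=\bar D\otimes_\k D_s$, where $\bar D$ is the corresponding ring for $\bar R$. Choose $L$ and $Y$ with $\Ext^{d-s+1}_{\bar D}(L,Y)\neq0$. The Koszul resolution of $\delta$ and \eqref{delta} give
\[
\Ext_D^{d+1}(L\otimes\delta,\,Y\otimes D_s)\cong\Ext_{\bar D}^{d-s+1}\big(L,\,Y\otimes\Ext^s_{D_s}(\delta,D_s)\big).
\]
This is nonzero, because $Y$ is a direct summand of the second argument on the right.
\end{proof}

\begin{ex}
For the cone over a square, $R=\k[x,y,z,w]/(xz-yw)$ and the facet forms are $a_1$, $a_2$, $a_3-a_1$, $a_3-a_2$. We may take for $J$ the opposite facets $a_1=0$ and $a_3=a_1$, with $u=(0,1,0)$. In characteristic $p$, the ring $D_\k(R)$ has global dimension $4$, although it is an increasing union of rings of global dimension $3$.
\end{ex}

\subsection{The non-simplicial case in characteristic zero}

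Let $\mathcal T$ be the set of labels $T\subseteq\{1,\dots,t\}$ of the regions of the arrangement $\{n_i=0\}$, and write $T\triangle T'$ for symmetric difference. Varchenko's formula \cite{Var} states that
\begin{equation}\label{var}
\det\big(s^{|T\triangle T'|}\big)_{T,T'\in\mathcal T}=\prod_X(1-s^{2|X|})^{r_X\beta(X)}.
\end{equation}
Here $X$ runs over the nonempty flats of the matroid of the $n_i$. The integer $r_X\geq1$ counts the regions of the arrangement induced on $\bigcap_{i\in X}\ker n_i$, and $\beta(X)\geq0$ is Crapo's invariant, which is positive exactly when $X$ is connected \cite{Crapo}.

\begin{prop}\label{char0}
If $R$ is not simplicial and $\operatorname{char}\k=0$, then $D=D_\k(R)$ has infinite left and right global dimension.
\end{prop}

\begin{proof}
Suppose that one of the two is finite. The $M$-graded $D$-modules are the modules over the category with object set $M$ and $\Hom(a,b)=x^{b-a}I(Z^0_{b-a})$. Sending $x^{b-a}f$ to $f(a+\cdot\,)\in B$ turns composition into multiplication, and identifies
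\[
\Hom(a,b)=B\cdot\prod_i\ \prod_{n_i(b)<j\leq n_i(a)}(n_i+j).
\]
So the category is $B$-linear, and its localization at the origin of $V$ has finite global dimension. After localization only the factors with $j=0$ matter. These are the $n_i$ with $i\in T(a)\smallsetminus T(b)$, where $T(a)=\{i\mid n_i(a)\geq0\}$. In particular, objects with the same $T(a)$ become isomorphic. As in the proof of Theorem \ref{A}, the sets $T(a)$ are the members of $\mathcal T$. Hence the matrix algebra
\[
A=\Big(B\cdot\prod_{i\in T\smallsetminus T'}n_i\Big)_{T,T'\in\mathcal T}
\]
has finite global dimension after localization at the origin.

Give a homogeneous polynomial $\varphi$ in position $(T,T')$ the degree $2\deg\varphi+|T'|-|T|$. Then $A$ is a nonnegatively graded Noetherian algebra with $A_0=\k^{\mathcal T}$, and its matrix of Hilbert series is
\[
H(s)=(1-s^2)^{-d}\big(s^{|T\triangle T'|}\big)_{T,T'}.
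\]
The graded simple $A$-modules are supported at the origin, so localization does not change the $\Ext$ groups between them. Their minimal graded projective resolutions are therefore finite. Taking Euler characteristics shows that $H(s)$ has an inverse with polynomial entries. Thus the determinant \eqref{var} divides a power of $1-s^2$.

The $n_i$ are dependent, so their matroid has a connected component $X$ with $|X|\geq2$. This is a connected flat. Hence $1-s^{2|X|}$ divides \eqref{var}, which is a contradiction.
\end{proof}

\section{Strongly F-regular Rings}\label{S7}

Let $\k$ be algebraically closed of characteristic $p$, and let $q$ denote a power of $p$. Recall that a complete local $\k$-algebra has \textbf{finite F-representation type} if only finitely many indecomposable modules occur, up to isomorphism, as summands of the modules $R^{1/q}$. We write $\add N$ for the category of summands of finite sums of copies of $N$. Theorem \ref{C} rests on the following obstruction.

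\begin{prop}\label{uv}
Let $T$ be a power series ring over $\k$, let $g\in T$ be a nonzero non-unit, and suppose that $R=T[[u,v]]/(uv-g)$ is an isolated singularity. If $\End_R(R^{1/q})$ has finite global dimension, then every maximal Cohen--Macaulay $R$-module lies in $\add R^{1/q}$.
\end{prop}

\begin{proof}
We start with the decomposition of \cite{AK}. Grade $R=\bigoplus_{j=0}^{q-1}N_j$ by $\ZZ/q$, with $\deg u=1$, $\deg v=-1$ and $T$ in degree zero. This is a decomposition of $R^q$-modules, and $N_0=T\otimes_{T^q}R^q$ is free. For $0<j<q$, the elements $u^j$ and $v^{q-j}$ generate $N_j$ over $N_0$ and form a regular sequence in $R$. Their Koszul complex gives an exact sequence
\[
0\longrightarrow N_{q-j}\longrightarrow N_0^{\oplus2}\longrightarrow N_j\longrightarrow0.
\]
Thus the $R$-module $N=R^{1/q}$ has a free summand, and $N\cong N[1]$ in the stable category of maximal Cohen--Macaulay $R$-modules.

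Let $X=X_0$ be maximal Cohen--Macaulay. Since $R\in\add N$, there are exact sequences of maximal Cohen--Macaulay modules
\begin{equation}\label{approx}
0\longrightarrow X_{j+1}\longrightarrow L_j\longrightarrow X_j\longrightarrow0,\qquad L_j\in\add N,
\end{equation}
which remain exact under $\Hom_R(N,-)$. By hypothesis, $\Hom_R(N,X_j)$ is projective over $\End_R(N)$ for large $j$. The functor $\Hom_R(N,-)$ is fully faithful, so $X_j\in\add N$ for large $j$. By descending induction, it suffices to show that \eqref{approx} splits whenever $X_{j+1}\in\add N$.

As $R$ is a Gorenstein isolated singularity, Auslander--Reiten duality says that $\underline{\Hom}(X',X'')$ is naturally dual to $\underline{\Hom}(X'',X'[d-1])$, where $d=\dim R$ \cite[Chapter 3]{Yoshino}. Therefore
\[
\underline{\Hom}(X_j,X_{j+1}[1])\longrightarrow\underline{\Hom}(L_j,X_{j+1}[1])
\]
is dual to
\[
\underline{\Hom}(X_{j+1}[2-d],L_j)\longrightarrow\underline{\Hom}(X_{j+1}[2-d],X_j).
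\]
The second map is surjective, because $X_{j+1}[2-d]\in\add N$. So the first is injective. It kills the class of \eqref{approx}, and hence that class is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $g=z^p+x^m+y^m$. By the Jacobian criterion, $R$ is an isolated singularity.

Glassbrenner's criterion \cite{Gla} says that, since $R[u^{-1}]$ is regular, $R$ is strongly F-regular provided
\[
u(uv-g)^{q-1}\notin(u^q,v^q,x^q,y^q,z^q)
\]
for some $q$. This holds for $q>p$, because the monomial $u^{q-1}v^{q-2}z^p$ occurs with coefficient $1$.

Let $A=\k[[u,v,x,y]]$. Then $R$ is free over $A$, and $z^p\in A$. So for $q\geq p$ we have
\[
R\subseteq A^{1/p}\subseteq A^{1/q}\subseteq R^{1/q},
\]
and the last two extensions are free. Hence every such $R^{1/q}$ is a direct sum of copies of the single $R$-module $A^{1/p}$, and $R$ has finite F-representation type.

If a complete hypersurface defined by $f$ has only finitely many indecomposable maximal Cohen--Macaulay modules, then only finitely many ideals $I$ of the power series ring satisfy $f\in I^2$; see \cite{BGS} or \cite[Theorem 9.2]{LW}. But $uv-g\in I_\lambda^2$ for each of the distinct ideals
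\[
I_\lambda=(u,v,z,x-\lambda y)+(x,y)^2,\qquad\lambda\in\k.
\]
So $\add R^{1/q}$ cannot contain all maximal Cohen--Macaulay modules. By Proposition \ref{uv}, $\End_R(R^{1/q})$ has infinite global dimension.
\end{proof}

\end{document}
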